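# Coamoeba complements, critical points and the Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Laurent polynomial with full-dimensional Newton polytope, we bound the number of components of the complement of the closed coamoeba by the signed Euler characteristic of the hypersurface complement. The bound improves by one for each bounded real chamber. This sharpens the bound by the normalized volume, and extends to arbitrary supports the loss of components that Forsgård found for simplex circuits. We also extend his critical point theorem, for generic coefficients, to every interior choice of origin, and his sharp area theorem to every dimension.

## 1. Introduction

Let $f=\sum_{a\in A}c_az^a$, where $A\subset\mathbb Z^n$ is finite, all $c_a\ne0$, and $\Delta=\operatorname{conv}A$ has dimension $n$. Put
$$Z=\{z\in(\mathbb C^*)^n:f(z)=0\},\qquad X=(\mathbb C^*)^n\setminus Z,\qquad e(f)=(-1)^n\chi(X).$$
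The coamoeba is $\mathcal C_f=\operatorname{Arg}Z\subset\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. Let $\nu(f)$ be the number of components of $\mathbb T^n\setminus\overline{\mathcal C}_f$. We write $\operatorname{vol}$ for Lebesgue measure and $\operatorname{Vol}\Delta=n!\operatorname{vol}\Delta$.

The set $A$ is a *circuit* if $A=\{a_0,\dots,a_{n+1}\}$. There is then a primitive integer vector $b$, unique up to sign, with $\sum b_k=0$ and $\sum b_ka_k=0$. We write $c_k=c_{a_k}$ and $\xi=\prod c_k^{b_k}$. The circuit is *nondegenerate* if all $b_k\neq0$.

### Previous results

The bound $\nu(f)\le\operatorname{Vol}\Delta$, associated with Passare and Nisse, appears in Nisse's preprint [N]. In [F] it is described as a conjecture with a proposed proof. Forsgård and Johansson proved it for $n=2$ [FJ1]. I know of no stronger general bound.

For circuits, Forsgård [F] obtained the following.

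1. He described when $\nu(f)<\operatorname{Vol}\Delta$ in terms of the discriminant (Theorems 4.1 and 4.2).
2. If $A$ is in "special orthogonal form", the arguments of the critical points of $f$ index the complement components (Theorem 6.2). This form forces the origin to be one particular point of $\Delta$, the Radon point of $A$.
3. For planar circuits, $\operatorname{vol}\mathcal C_f\le2\pi^2$, and equality is attainable exactly when $A$ has an equimodular triangulation (Theorems 5.1 and 5.2).

Two facts about $e(f)$ are also known. It equals the number of critical points of $z^{-s}f$ on $X$ for generic $s\in\mathbb C^n$ [Hu]. It satisfies $e(f)\le\operatorname{Vol}\Delta$, with equality exactly when the principal $A$-determinant $E_A(f)$ is nonzero [A+].

### New results

A *pocket* of $f$ is a component of $\operatorname{Arg}^{-1}(\theta)\setminus Z$, for some $\theta$, which is relatively compact in $(\mathbb C^*)^n$ and on which $f$ has a continuous logarithm. For real $f$, every component of $(\mathbb R^*)^n\setminus Z$ that is relatively compact in $(\mathbb R^*)^n$ is a pocket. Let $\beta(f)$ be the total number of pockets.

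**Theorem A.** *For every support and all coefficients,*
$$\nu(f)+\beta(f)\le e(f).$$
*In particular $\nu(f)\le\operatorname{Vol}\Delta$, and this inequality is strict if $E_A(f)=0$ or if $f$ has a pocket.*

The proof does not use [N] or [FJ1].

To compare with [F, Theorem 4.1], let $A$ consist of the vertices of a simplex and an interior point. Forsgård's condition for losing a component says that, after rotating $f$ and the variables, the vertex coefficients are positive, the inner one is negative, and $f$ has a positive zero. Then either this zero is singular, or the part of the positive orthant where $f<0$ is a pocket. Theorem A shows that singularities and pockets cost components for every support.

Equality holds in Theorem A in the following cases.

- It holds whenever $n=1$. Both sides count the distinct roots, since the pockets are the intervals between consecutive roots on a ray.
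- It holds for circuits with $\xi\notin\mathbb R$, by Theorem B.
- It holds for $f=\prod_{0\le i<j\le n}(z_i-z_j)$, where $z_0=1$. The components correspond to cyclic orders, so $\nu(f)=n!$. Forgetting one coordinate at a time gives $e(f)=n!$. Here the earlier bound is $\operatorname{Vol}\Delta=n!\,(n+1)^{n-1}$.

**Theorem B.** *Let $A$ be any circuit, let $\xi\notin\mathbb R$, and let $s$ be any interior point of $\Delta$. Then $z^{-s}f$ has exactly $\operatorname{Vol}\Delta$ critical points in $(\mathbb C^*)^n$. Their arguments lie in $\mathbb T^n\setminus\overline{\mathcal C}_f$, exactly one in each component.*

Thus special orthogonal form can be replaced by $0\in\operatorname{int}\Delta$. Unlike [F], we exclude real $\xi$, and in this generality that hypothesis cannot be dropped. For example, all critical points of $z^{-1}+4z-z^3$ are real, and it has real roots of both signs.

For the last result write $\tan x=\sum t_nx^n$. For a nondegenerate circuit put
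$$\eta(A)=\begin{cases}t_n\big/\prod_{b_j\text{ odd}}|b_j|&\text{if exactly one }b_k\text{ is even},\\0&\text{otherwise.}\end{cases}$$

**Theorem C.** *Let $A$ be a nondegenerate circuit and $n\ge3$. Over all $f$ with support $A$,*
$$\sup_f\operatorname{vol}\mathcal C_f=\pi^n\Big(2^n-\frac{n+2-\eta(A)}2\Big).$$
*The supremum is attained if and only if $b$ has at least three entries of each sign.*

Taking $b=(1,\dots,1,-n-1)$ shows that the best bound valid for all nondegenerate circuits is $\pi^n\big(2^n-(n+2-t_n)/2\big)$. This is $17\pi^3/3$ for $n=3$ and $13\pi^4$ for $n=4$. For $n=2$ the same expression is Forsgård's $2\pi^2$.

We prove Theorem A by showing that complement components and pockets give independent twisted cycles. The strategy is inspired by the treatment of chambers of real hyperplane arrangements in [KY, V], and by the wrapping of Lagrangians in mirror symmetry.

## 2. Sheets and tilted planes

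Put $F(w)=\sum c_ae^{\langle a,w\rangle}$ for $w\in\mathbb C^n$, and fix logarithms of the $c_a$. Let $\Omega\subset\mathbb R^n$ be the preimage of $\mathbb T^n\setminus\overline{\mathcal C}_f$. Then $F$ has no zeros on the open set $\mathbb R^n+i\Omega$. We write $\operatorname{Log}$ for the principal logarithm.

For a vertex $v$ of $\Delta$, the set
$$D_v=\Big\{x\in\mathbb R^n:\sum_{a\ne v}|c_a/c_v|\,e^{\langle a-v,x\rangle}<1\Big\}$$
is nonempty, open and convex. On $D_v+i\mathbb R^n$ the function $F$ has the holomorphic logarithm
$$\ell_v(w)=\log c_v+\langle v,w\rangle+\operatorname{Log}\frac{F(w)}{c_ve^{\langle v,w\rangle}}.$$

Call $u\in\mathbb R^n$ *generic* if the numbers $\langle a,u\rangle$, $a\in A$, are distinct. Let $v(u)$ be the vertex giving the largest one. For every $x$, we have $x+Tu\in D_{v(u)}$ for all large $T$.

A *sheet* is a pair $L=(\theta,\lambda)$, where $\theta\in\Omega$ and $\lambda$ is a continuous logarithm of $F$ on $\mathbb R^n+i\theta$. Define integers $m_v(L)$ by
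$$\lambda=\ell_v+2\pi i\,m_v(L)\quad\text{on }D_v+i\theta .$$
A sheet can be continued along any path in $\Omega$. By continuity, this does not change the vector $m(L)=(m_v(L))_v$.

**Lemma 1.** *Let $L=(\theta,\lambda)$ and $L'=(\theta',\lambda')$ be sheets with $u=\theta'-\theta$ generic. Put $\delta=m(L)-m(L')$.*

*(a) We have $\delta_v\le\delta_{v(u)}$ for every vertex $v$.*

*(b) If $\delta=0$, then the segment $[\theta,\theta']$ lies in $\Omega$.*

*Proof.* Take $x\in D_v$ and $T>0$ with $x+Tu\in D_{v(u)}$. Consider $\zeta\mapsto F(x+i\theta+\zeta u)$ on the rectangle $[0,T]+i[0,1]$. On the bottom, right, top and left sides it has the logarithms $\lambda$, $\ell_{v(u)}$, $\lambda'$ and $\ell_v$, respectively. Their increments along the counterclockwise boundary add up to $2\pi i(\delta_{v(u)}-\delta_v)$. So the rectangle contains exactly $\delta_{v(u)}-\delta_v$ zeros. This proves (a).

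Suppose $\delta=0$. Every real line with direction $u$ begins in $D_{v(-u)}$ and ends in $D_{v(u)}$. Rectangles as above therefore cover $\mathbb R^n+i[\theta,\theta']$, and $F$ has no zeros there. The same holds after translating $\theta$ and $\theta'$ by a common small vector, since this does not change $\delta$. Hence a neighbourhood of the segment misses the coamoeba. ∎

For a related use of the argument principle, see [FJ2, Lemma 2.3].

**Lemma 2.** *For $\theta\in\Omega$ there is $\varepsilon_0>0$ such that $F(i\theta+(1+i\varepsilon)x)\neq0$ for all $x\in\mathbb R^n$ and $0\le\varepsilon\le\varepsilon_0$.*

*Proof.* Put $h(x)=\max_{a\in A}\langle a,x\rangle$ and $d_a(x)=h(x)-\langle a,x\rangle\ge0$. We claim that
$$\mu:=\inf_x e^{-h(x)}|F(x+i\theta)|>0 .$$
Otherwise choose $x_j$ along which this expression tends to $0$. After passing to a subsequence, $e^{-d_a(x_j)}\to r_a\in[0,1]$ for all $a$, and some $r_a$ equals $1$. The functions $e^{-h(x_j)}F(x_j+w)$ have no zeros on $\mathbb R^n+i\Omega$. They converge locally uniformly to $\sum c_ar_ae^{\langle a,w\rangle}$, which is not identically zero but vanishes at $i\theta$. This contradicts Hurwitz's theorem.

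Now
$$e^{-(1+i\varepsilon)h(x)}F(i\theta+(1+i\varepsilon)x)=\sum_ac_ae^{i\langle a,\theta\rangle}e^{-(1+i\varepsilon)d_a(x)} .$$
For $d\ge0$ we have $|e^{-(1+i\varepsilon)d}-e^{-d}|\le\varepsilon de^{-d}\le\varepsilon$. So the right side has modulus at least $\mu-\varepsilon\sum|c_a|$. ∎

Consider the covering
$$\widetilde X=\{(w,\lambda)\in\mathbb C^n\times\mathbb C:e^\lambda=F(w)\}\longrightarrow X,\qquad(w,\lambda)\mapsto e^w .$$
The group $G=\mathbb Z^n\times\mathbb Z$ acts simply transitively on its fibres, with $(k,l)$ acting as translation by $2\pi i(k,l)$. We identify each sheet with its graph in $\widetilde X$. From the definitions,
$$m_v((k,l)L)=m_v(L)+l-\langle v,k\rangle. \tag{1}$$

Let $L=(\theta,\lambda)$ be a sheet. By Lemma 2, $\lambda$ extends to a continuous logarithm $\lambda_\varepsilon(x)$ of $F(i\theta+(1+i\varepsilon)x)$ on $[0,\varepsilon_0]\times\mathbb R^n$. Define the *tilted plane*
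$$W_\varepsilon(L)=\{(i\theta+(1+i\varepsilon)x,\ \lambda_\varepsilon(x)):x\in\mathbb R^n\}.$$
It is a properly embedded copy of $\mathbb R^n$ in $\widetilde X$. By continuity in $\varepsilon$,
$$\lambda_\varepsilon(x)=\ell_v(i\theta+(1+i\varepsilon)x)+2\pi i\,m_v(L)\qquad(x\in D_v). \tag{2}$$

## 3. Proof of Theorem A

We use the following generic vanishing theorem, which requires no smoothness or nondegeneracy of $Z$. See [AFST, §2 and Appendix A], and also [GL].

> For a Zariski dense set of characters $\rho:G\to\mathbb C^*$, the cohomology of $X$ with coefficients in the associated rank one local system vanishes outside degree $n$.

These are the local systems of the functions $z^sf^t$ with $(s,t)$ generic. Their cohomology in degree $n$ then has dimension $e(f)$.

Choose points $\theta_1,\dots,\theta_p$ in distinct components of $\mathbb T^n\setminus\overline{\mathcal C}_f$, and distinct pockets $P_1,\dots,P_q$. It suffices to prove $p+q\le e(f)$.

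### Step 1. A module of rank $e(f)$

Choose a finite semialgebraic triangulation of $\mathbb{CP}^n$ [BCR, Theorem 9.2.1] compatible with $X$, the fibres $\operatorname{Arg}^{-1}(\theta_j)$, the pockets $P_j$, and the sets $\{z\in X:z_j\in\mathbb R_{>0}\}$. Call the open simplices contained in $X$ *cells*. The closure of a cell in $X$ is a simplex with some closed faces removed. It is contractible, so it lifts to $\widetilde X$.

Let $C_*$ be the complex of **finite** complex linear combinations of oriented lifted cells, with the Borel–Moore boundary operator. It is a complex of finitely generated free modules over the domain $R=\mathbb C[G]$. Each cell is contained in, or disjoint from, each set $\{z_j\in\mathbb R_{>0}\}$. Consequently,
$$\operatorname{Im}w\text{ is bounded on the support of every chain in }C_*. \tag{3}$$

Specializing $C_*$ at a character computes the Borel–Moore homology of $X$ with local coefficients. By Poincaré duality and generic vanishing, its $n$-th homology has dimension $e(f)$ for a Zariski dense set of characters. On a nonempty Zariski open set of characters, the boundary matrices have the same ranks as over the fraction field of $R$. Hence $H_n(C_*)$ has rank $e(f)$ over $R$.

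The chosen fibres and pockets are properly embedded $n$-manifolds in $X$, without boundary. Orient them by the coordinates $x=\operatorname{Re}w$. Each lifts homeomorphically to $\widetilde X$. Its lifts are cycles in $C_n$, permuted simply transitively by $G$. The lifts of the fibres are sheets.

Suppose $p+q>e(f)$. Then there is a nontrivial $R$-linear relation in homology, that is, a chain $B\in C_{n+1}$ with
$$\partial B=\sum_L\gamma_LL+\sum_Q\gamma_QQ. \tag{4}$$
Here $L$ runs over finitely many distinct lifts of the chosen fibres, $Q$ runs over finitely many distinct lifts of the chosen pockets, and the complex coefficients are not all zero. We show that they all vanish.

### Step 2. All $\gamma_L$ vanish

Suppose not. Among the sheets with nonzero coefficient, choose $L=(\theta,\lambda)$ with $m(L)$ maximal in the coordinatewise order. Continue it to a nearby sheet $L^*=(\theta^*,\lambda^*)$ such that $\theta'-\theta^*$ is generic for each value $\theta'$ of $\operatorname{Im}w$ occurring on the right of (4). Then $m(L^*)=m(L)$. Put $W=W_\varepsilon(L^*)$ with $\varepsilon>0$ small.

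The plane $i\theta^*+(1+i\varepsilon)\mathbb R^n$ meets $\mathbb R^n+i\theta'$ transversally in exactly one point. The real part of this point is $u/\varepsilon$, where $u=\theta'-\theta^*$. Since pockets are bounded, $W$ misses every $Q$ in (4) when $\varepsilon$ is small.

Also $u/\varepsilon\in D_{v(u)}$ when $\varepsilon$ is small. By (2), $W$ therefore meets a sheet $L'=(\theta',\lambda')$ of (4) if and only if
$$m_{v(u)}(L)=m_{v(u)}(L').$$
In particular $W$ meets $L$, once and transversally.

Suppose $W$ meets $L'$ and $\gamma_{L'}\ne0$. Lemma 1(a), applied to $L^*$ and $L'$, gives $m(L)\le m(L')$. By maximality, $m(L)=m(L')$. By Lemma 1(b), $\theta'$ and $\theta$ lie in the same component of $\Omega$. We chose at most one fibre for each component in the torus, so $L'=(k,l)L$ for some $(k,l)\in G$. By (1), $\langle v,k\rangle=l$ for every vertex $v$. Since $\dim\Delta=n$, this forces $(k,l)=0$ and $L'=L$.

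The intersection number of $\partial B$ with $W$ is thus $\pm\gamma_L\neq0$.

On the other hand, $\operatorname{Im}w=\theta^*+\varepsilon x$ on $W$. By (3), $W$ meets the closed support $|B|$ in a compact set. The Thom class of $W$ therefore defines a class in $H^n_c(|B|)$, whose value on $\partial B$ is this intersection number. But $\partial B$ is zero in the Borel–Moore homology of $|B|$, so the value is zero. This is a contradiction.

### Step 3. All $\gamma_Q$ vanish

Now $\partial B=\sum\gamma_QQ$. For $s\in\mathbb C^n$ and real $t\ge2$, consider the holomorphic, hence closed, $n$-form
$$\omega=\exp\Big(-\sum_jw_j^2+\langle s,w\rangle+t\lambda\Big)\,dw_1\wedge\dots\wedge dw_n$$
on $\widetilde X$. We claim that $\int_{\partial B}\omega=0$.

Let $\kappa:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The functions
$$\kappa_N=\kappa(N|f|)\,\kappa\big(N/(1+|x|^2)\big)$$
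have compact support in $X$, and equal $1$ on any given compact subset of $X$ for large $N$. Stokes' theorem for semianalytic chains [He] gives
$$\int_{\partial B}\kappa_N\omega=\int_Bd\kappa_N\wedge\omega .$$

Measure forms in the Fubini–Study metric, in which semialgebraic cells have finite volume. The quantities $|f|$, $|df|$ and $|dw_j|$ are at most $e^{C(1+|x|)}$. Moreover $|d\kappa_N|\le C(|df|/|f|+|dx|)$, uniformly in $N$. By (3), on $|B|$ we have
$$|\omega|\le|f|^te^{-|x|^2+C(1+|x|)}.$$
Both integrands are therefore bounded uniformly in $N$. Dominated convergence proves the claim.

Write $Q=\{(x+i\theta_Q,\lambda_Q(x)):x\in U_Q\}$, with $U_Q\subset\mathbb R^n$ bounded and open. Fix $t$, and define bounded, compactly supported functions
$$g_\theta(x)=e^{-\sum_j(x_j+i\theta_j)^2}\sum_{Q:\,\theta_Q=\theta}\gamma_Q\,\mathbf 1_{U_Q}(x)\,e^{t\lambda_Q(x)} .$$
The claim says that $\sum_\theta\int e^{\langle s,x+i\theta\rangle}g_\theta(x)\,dx=0$ for all $s$.

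Take $u\in\mathbb R^n$ for which the finitely many numbers $\langle u,\theta\rangle$ are distinct. Put $s=\zeta u$ and differentiate repeatedly at $\zeta=0$. For every polynomial $H$ in one variable we obtain
$$\sum_\theta\int H(\langle u,x\rangle+i\langle u,\theta\rangle)\,g_\theta(x)\,dx=0 .$$
Here $H$ is evaluated on disjoint compact horizontal segments, one for each $\theta$. Their union has connected complement. By Runge's theorem, $H$ can uniformly approximate $\zeta\mapsto e^{i\zeta}$ on one segment and $0$ on the others. So the Fourier transform of each $g_\theta$ vanishes on a dense set, and $g_\theta=0$ almost everywhere.

Distinct pockets in the same fibre are disjoint. The lifts of one pocket with a given $\theta_Q$ have logarithms $\lambda_0+2\pi il$ for distinct integers $l$. If $\gamma_l$ are their coefficients, we conclude that $\sum_l\gamma_le^{2\pi ilt}=0$ for every real $t\ge2$. Thus all $\gamma_l=0$.

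All coefficients in (4) vanish, a contradiction. Hence $p+q\le e(f)$. The remaining assertions of Theorem A follow from the facts about $e(f)$ quoted in §1. ∎

## 4. Proof of Theorem B

Let $d=\sum_{b_k>0}b_k$, and let $I$ be the index in $\mathbb Z^n$ of the lattice generated by the differences $a_j-a_k$. The simplices $\operatorname{conv}(A\setminus\{a_k\})$ with $b_k>0$ triangulate $\Delta$ and have normalized volumes $Ib_k$. So $\operatorname{Vol}\Delta=dI$.

Put $y_k=c_kz^{a_k}$. Since $b$ is primitive, $z\mapsto[y]$ is an $I$-to-one map onto
$$\Big\{[y]\in(\mathbb C^*)^{n+2}/\mathbb C^*:\prod y_k^{b_k}=\xi\Big\}.$$

**Counting the critical points.** Write $s=\sum p_ka_k$ with all $p_k>0$ and $\sum p_k=1$. The critical equations are $\sum y_k(a_k-s)=0$, and their solution space is spanned by $p$ and $b$. As $\xi\notin\mathbb R$, the vector $y$ is not proportional to $b$. The critical points are therefore given by
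$$[y]=[p+\tau b],\qquad\prod_k(p_k+\tau b_k)^{b_k}=\xi. \tag{5}$$
The product is a real rational function of $\tau$. Its zeros are negative and its poles are positive, so its degree is $d$. Its value at infinity is real. Thus (5) has $d$ solutions $\tau$, counted with multiplicity, and none is real.

On $\mathbb C\setminus\mathbb R$ put $g(\tau)=\sum b_k\operatorname{Log}(p_k+\tau b_k)$. Using $\sum b_k=0$, we find
$$\tau g'(\tau)=-\sum_{b_k\ne0}\frac{p_k}{\tau+p_k/b_k}.$$
The imaginary part of this expression is nonzero and has the sign of $\operatorname{Im}\tau$. So the solutions of (5) are simple, and there are exactly $dI$ critical points.

The function $g$ is also injective. On the convex strip $0<\operatorname{Im}\zeta<\pi$, the derivative of $g(e^\zeta)$ has positive imaginary part. Integrating along segments shows that $g$ is injective on the upper half-plane (the Noshiro–Warschawski argument). The lower half-plane follows by conjugation. The two images are disjoint, because each nonzero term of $g(\tau)$ has imaginary part of the same sign as $\operatorname{Im}\tau$.

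**Locating them.** All the numbers $p_k+\tau b_k$ lie in the open half-plane $H_\tau$ that is bounded by $\mathbb R\tau$ and contains $1$. So at a critical point all monomials of $f$ lie in an open half-plane. This condition is open, depends only on $\operatorname{Arg}z$, and excludes zeros of $f$. Hence the critical arguments lie outside $\overline{\mathcal C}_f$.

**Separating them.** Suppose two critical points $e^w$ and $e^{w'}$, with parameters $\tau$ and $\tau'$, have arguments in the same component. Choose $w,w'$ so that $\theta=\operatorname{Im}w$ and $\theta'=\operatorname{Im}w'$ lie in the same component of $\Omega$. Choose a sheet $L=(\theta,\lambda)$ and continue it to $L'=(\theta',\lambda')$. Then $m(L)=m(L')$.

Since $\sum(p_k+\tau b_k)=1$, we have $y_k=F(w)(p_k+\tau b_k)$. So there are integers $l_k$ with
$$\lambda(w)+\operatorname{Log}(p_k+\tau b_k)=\log c_k+\langle a_k,w\rangle+2\pi il_k. \tag{6}$$
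Define $l_k'$ in the same way from $w'$. We show that $l_k=l_k'$ for all $k$.

For $x\in\mathbb R^n$,
$$\lambda(w+x)=\lambda(w)+\operatorname{Log}\sum_k(p_k+\tau b_k)e^{\langle a_k,x\rangle},$$
because the sum stays in $H_\tau$. If $a_k$ is a vertex, take $x=Tu$ with $v(u)=a_k$ and let $T\to\infty$. Comparison with $\ell_{a_k}$ gives $l_k=m_{a_k}(L)$. Hence $l_k=l_k'$.

If $a_k$ is not a vertex, write it as a convex combination $\sum\mu_ja_j$ of vertices. Put $\psi_j=\operatorname{Im}\operatorname{Log}(p_j+\tau b_j)$. By (6),
$$\psi_k-\sum\mu_j\psi_j=K+2\pi\Big(l_k-\sum\mu_jl_j\Big),$$
where $K$ is the same for both critical points. The left side lies in $(-\pi,\pi)$, since the $\psi_j$ lie in an open interval of length $\pi$. Subtracting the corresponding identity for $w'$ gives $|l_k-l'_k|<1$, so again $l_k=l_k'$.

Multiplying (6) by $b_k$ and summing now gives $g(\tau)=g(\tau')$, so $\tau=\tau'$. Then (6) shows that $\langle a_k,w-w'\rangle$ is independent of $k$, so $w=w'$.

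The $\operatorname{Vol}\Delta$ critical points thus have arguments in distinct components. By Theorem A there are no other components. ∎

## 5. Proof of Theorem C

Put $\varphi_k(\theta)=\arg c_k+\langle a_k,\theta\rangle$. A vector $(\log r_k-\log|c_k|)_k$ is an affine function of $a_k$ exactly when it is orthogonal to $b$. Hence $\theta\in\mathcal C_f$ if and only if there is $r\in\mathbb R_{>0}^{n+2}$ with
$$\sum_kr_ke^{i\varphi_k}=0,\qquad\prod_kr_k^{b_k}=|\xi|. \tag{7}$$

Call $\theta$ *regular* if $\varphi_j-\varphi_k\notin\pi\mathbb Z$ for all $j\ne k$. Almost every $\theta$ is regular. Let $\mathcal L$ be the set of regular $\theta$ for which the vectors $e^{i\varphi_k}$ lie in no half-plane bounded by a line through $0$. Equivalently, the first equation in (7) has a positive solution. Up to a null set, $\mathcal L$ is the lopsided coamoeba of [FJ2], and it contains $\mathcal C_f$.

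**The volume of $\mathcal L$.** We use the decomposition familiar from Wendel's problem on random points in a half-plane [W]. A regular $\theta$ lies outside $\mathcal L$ exactly when there is an index $k$ with $\sin(\varphi_j-\varphi_k)>0$ for all $j\neq k$. This index is then unique. With $\sigma=\operatorname{sgn}\sin$, we have almost everywhere
$$1-\mathbf 1_{\mathcal L}=2^{-(n+1)}\sum_k\prod_{j\ne k}\big(1+\sigma(\varphi_j-\varphi_k)\big). \tag{8}$$

The $l$-th Fourier coefficient of $\sigma$ is $2/(\pi il)$ for odd $l$, and $0$ for even $l$. For an integer vector $q$ with $\sum q_j=0$, the mean of $e^{i\sum q_j\varphi_j}$ over $\mathbb T^n$ is $e^{il\arg\xi}$ if $q=lb$ with $l\in\mathbb Z$, and $0$ otherwise.

Expand the $k$-th product in (8). Since no $b_j$ vanishes, only the constant term and the product of all $n+1$ factors $\sigma$ can have nonzero mean. The mean of the latter is
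$$\epsilon_k=\frac1{\prod_{j\ne k}b_j}\sum_{l\in\mathbb Z\text{ odd}}\Big(\frac2{\pi il}\Big)^{n+1}e^{il\arg\xi}$$
if all $b_j$ with $j\ne k$ are odd, and is $\epsilon_k=0$ otherwise. To justify the expansion, replace $\sigma$ by its Fejér means and apply dominated convergence. We obtain
$$\operatorname{vol}\mathcal L=\pi^n\Big(2^n-\frac{n+2+\sum_k\epsilon_k}2\Big).$$

There are three cases.

- If at least two entries of $b$ are even, every $\epsilon_k$ vanishes.
- If no entry is even, then $\sum\epsilon_k=0$, because $\sum_k\prod_{j\ne k}b_j^{-1}=(\sum b_k)/\prod b_j=0$.
- If exactly one entry $b_k$ is even, then $n$ is odd and only $\epsilon_k$ survives. The partial fraction expansion of the tangent gives $t_n=(2/\pi)^{n+1}\sum_{l\in\mathbb Z\text{ odd}}l^{-(n+1)}$. So $|\epsilon_k|\le\eta(A)$, and the two values $\pm\eta(A)$ occur at $\arg\xi\in\{0,\pi\}$.

Thus the maximum of $\operatorname{vol}\mathcal L$ over $f$ is the number in Theorem C. This proves the upper bound.

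**Sharpness.** Fix $\theta\in\mathcal L$. Call $k$ *removable* if the vectors $e^{i\varphi_j}$, $j\ne k$, still positively span the plane.

At most two indices are not removable. Indeed, by Carathéodory's theorem and regularity, three of the vectors positively span the plane, so all other indices are removable. The negative of a fourth vector lies in the open cone spanned by two of those three. The remaining one of the three is then removable too.

The positive solutions of the first equation in (7) form a convex set. So the values of $\prod r_j^{b_j}$ on this set form an interval $J_\theta$. If $k$ is removable, the closure of the set contains a point whose only zero coordinate is $r_k$. Hence $\inf J_\theta=0$ if $b_k>0$, and $\sup J_\theta=\infty$ if $b_k<0$.

Since $n+2\ge5$, we may choose the sign of $b$ so that at least three entries are positive. Then $\inf J_\theta=0$ for all $\theta\in\mathcal L$. Fix arguments of the coefficients that maximize $\operatorname{vol}\mathcal L$, and let $|\xi|\to0$. Each $\theta\in\mathcal L$ eventually lies in $\mathcal C_f$, so $\operatorname{vol}\mathcal C_f\to\operatorname{vol}\mathcal L$. This proves the formula for the supremum.

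If $b$ also has at least three negative entries, then $J_\theta=(0,\infty)$. So $\mathcal L\subset\mathcal C_f$ for every $f$, and the supremum is attained.

**Non-attainment.** Suppose instead that $b$ has at most two negative entries, and fix any $f$. Renumber so that $b_k>0$ for all $k\ge2$. Choose phases
$$\varphi_0=0,\qquad\varphi_1=\pi,\qquad\varphi_k\in(0,\pi)\quad(k\ge2)$$
with $\sum b_k\varphi_k\equiv\arg\xi\pmod{2\pi}$. This is possible because $\sum_{k\ge2}b_k\varphi_k$ ranges over an interval of length at least $n\pi>2\pi$. Modulo common rotation, $\theta\mapsto\varphi(\theta)$ is a covering of the set of phase vectors satisfying this congruence. Let $\theta^0$ lie over the chosen vector.

We claim that $\theta^0\notin\overline{\mathcal C}_f$. Otherwise, take points of $\mathcal C_f$ tending to $\theta^0$, and solutions of (7) normalized by $\sum r_k=1$. The first equation in (7) forces $r_k\to0$ for $k\ge2$, and $r_0,r_1\to1/2$. Then $\prod r_k^{b_k}\to0$, contradicting the second equation.

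Now increase $\varphi_1$ slightly, and adjust $\varphi_2$ to preserve the congruence. This gives points arbitrarily close to $\theta^0$ at which the vectors positively span the plane, which is an open condition. Hence $\mathcal L\setminus\overline{\mathcal C}_f$ has positive measure, and $\operatorname{vol}\mathcal C_f<\operatorname{vol}\mathcal L$. The supremum is not attained. ∎
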